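# Almost all affine lines in the complement of a smooth plane cubic are immersed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ be any smooth plane cubic and $P\in B$ a point of order $3d$. Takahashi's number $n_d$ counts, with multiplicities, the rational curves of degree $d$ whose only place on $B$ is at $P$. We show that $(1-o(1))n_d$ of these curves are immersed. Hence the actual number of curves is asymptotic to $n_d$.

## §0 Introduction

Let $B\subset\mathbb P^2$ be a smooth complex cubic, with a flex as origin. An *affine line* is an irreducible curve $C$ such that the normalization of $C\setminus B$ is $\mathbb A^1$. If $C$ has degree $d$, it meets $B$ at a single point $P$, and $3dP=0$. Its *multiplicity* is the length at $C$ of the moduli space constructed by Takahashi [T]. We call $C$ *immersed* if its normalization $\mathbb P^1\to\mathbb P^2$ is an immersion. Such a curve is smooth at $P$ and has multiplicity one ([T, Lemma 3.4]).

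For $P$ of order $3d$, let $n_d$ be the sum of the multiplicities. Takahashi found $n_4=16$, $n_5=113$, $n_6=948$ and, conditionally, $n_7=8974$. For $d=4$ and $B$ general, he proved that there are really 16 curves, all nodal. The work of Gathmann [G2] and Bousseau [B] now determines every $n_d$.

This does not tell us how many curves there are. Cusps do occur on special cubics ([T, Proposition 1.5]), and each ordinary cusp doubles the multiplicity. In this paper we prove that $n_d$ is asymptotically the true number, with no assumption on $B$.

**Theorem** (Corollary 4.5). *Let $B$ be any smooth cubic, and let $P$ have order $3d$. As $d\to\infty$, the number of distinct affine lines of degree $d$ through $P$ and the number of immersed ones are both asymptotic, uniformly in $P$, to*
$$n_d\sim\frac{4\pi^2}{27}\,\frac{\alpha^d}{d^4(\log d)^2},\qquad \alpha=18.31\ldots$$
*For a general $B$, both numbers are $n_d(1+O(d^{-1/9}))$.*

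Choi, van Garrel, Katz and Takahashi expect that for general $B$ all these curves are nodal and smooth at $P$ ([CGKT1], [CGKT2]), in analogy with Chen's theorem on K3 surfaces [C]. We do not prove this. Our theorem allows a vanishing proportion of exceptions, and it does not exclude tacnodes or triple points. These singularities do not affect the count.

In §1 we estimate the numbers that we need. In §2 we study a two-dimensional family of curves on the triple cover of $\mathbb P^2$, with three moving points on $B$. Its cuspidal members trace a curve in $B\times B$, and we bound the degrees of this curve and of its Gauss map (Proposition 2.5). In §3 we show that a curve whose Gauss map has small degree has small multiplicities (Theorem 3.1). In §4 we attach three lines to an affine line in about $d^3$ ways. If many affine lines had cusps, this would produce a point of large multiplicity.

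The triple cover and the use of colliding contact points come from [T]; see also [G1] and [CC]. Counting cusps by a Chern class is standard ([P]). Theorem 3.1 resembles estimates of Yamanoi [Y] and Corvaja–Zannier [CZ], but it does not involve the genus. Its proof uses singular weights supported near the origin of a torus, in the spirit of [L]. The shape of the asymptotics of $n_d$ was predicted in physics ([KZ]).

## §1 Growth of the numbers

We write $\ll$ and $O(\cdot)$ interchangeably. Put
$$F=\sum_{k\ge0}\frac{(3k)!}{(k!)^3}z^k,\qquad x=z\exp\sum_{k\ge1}\frac{(3k)!}{k\,(k!)^3}z^k,$$
and let $1/\alpha$ be the value of $x$ at $z=1/27$.

Let $N_d$ be the genus zero Gromov–Witten invariant of $(\mathbb P^2,B)$ in degree $d$ with one point of contact. Let $N_{i,j}$ be the invariant with contact order $i$ at a prescribed point and $j$ at a free point. We use the following known results.

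**Theorem 1.1.**

(1) *([G2])* $\ 1+\sum_{d\ge1} d^2N_dx^d=\dfrac1{(1-27z)F^3}$.

(2) *([B])* $\ N_d=\sum_{k\mid d}(-1)^{d-d/k}\,9d^2k^{-4}\,n_{d/k}$.

(3) *([Gr], [GRZ]) Put $\vartheta_j=x^{-j/3}+\sum_{i\ge1}iN_{i,j}x^{i/3}$. Then $\vartheta_1=z^{-1/3}$, and every $\vartheta_j$ is a polynomial in $\vartheta_1$.*

Here (1) is the mirror formula of [G2, Example 2.2], differentiated twice with respect to $\log x$; see also [GRS, §2]. Formula (2) is the main theorem of [B], summed over the $9d^2$ points of contact.

Put $r(e,a)=3N_{3e,3a}$.

**Proposition 1.2.** *We have $n_d\sim\frac{4\pi^2}{27}\alpha^dd^{-4}(\log d)^{-2}$, and $r(e,a)\ll e\,n_e$ for $a\le3$.*

*Proof.* With $\kappa=\sqrt3/2\pi$, Euler's integral reads
$$F=\kappa\int_0^1t^{-1/3}(1-t)^{-2/3}(1-27zt)^{-1/3}dt.$$
So $F$ has positive real part on $\mathbb C\setminus[1/27,\infty)$ and on both sides of the slit, and $F\ll|z|^{-1/3}$ at infinity. We have $d\log x=F\,dz/z$. Hence $x$ is locally biholomorphic on the slit plane and vanishes only at $0$. It extends continuously to both sides of the slit and to infinity, and $|x|$ increases strictly along the slit.

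Put $\delta=1-27z$ and $\epsilon=1-\alpha x$. The classical expansion at $\delta=0$ gives $F\sim\kappa\log(1/\delta)$ and $F'\ll1/|\delta|$, so $\epsilon\sim\kappa\delta\log(1/\delta)$. Therefore the boundary values of $x$ avoid a domain
$$|\alpha x|<1+\epsilon_0,\qquad|\arg(\alpha x-1)|>\pi/4.$$
Over this domain $x$ is proper of degree one, so $z$ is a holomorphic function of $x$ there.

The series $\vartheta_{3a}$ is a polynomial in $1/z$. As $\epsilon\to0$ we get
$$\frac1{\delta F^3}\sim\frac1{\kappa^2\epsilon\log^2\epsilon},\qquad \Bigl(x\frac d{dx}\Bigr)^2\vartheta_{3a}\ll\frac1{|\epsilon\log^2\epsilon|}.$$
The transfer theorems of [FO] give $d^2N_d\sim\kappa^{-2}\alpha^d/\log^2d$ and $e^3r(e,a)\ll\alpha^e/\log^2e$. Möbius inversion of (2) gives $N_d\sim9d^2n_d$. ∎

## §2 Curves with moving points of contact

Let $Y\to\mathbb P^2$ be the cyclic triple cover branched along $B$. It is a cubic surface, and we regard $B$ as a plane section. The lines of $Y$ generate $\operatorname{Pic}Y$ and meet $B$ at flexes. Hence:

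$$\text{for a curve }C\ne B\text{ on }Y,\text{ the sum of the points of }C|_B\text{ is 3-torsion.}\tag{2.1}$$

The bundle $\mathcal T=T_Y(-\log B)$ has $c_1=0$ and $c_2=9$. Its determinant is trivialized by a logarithmic 2-form $\Omega$. For a moving point $Q\in B$, we write $dQ$ for the pullback of the residue of $\Omega$.

An affine line of degree $d$ lifts in three ways to a map $f:\mathbb P^1\to Y$ with $f^*B=d\cdot p$ for a point $p$. A lift is a choice of cube root of a unit, so lifting preserves multiplicities. For $d\ge2$, the affine line is immersed if and only if $f$ is an immersion.

**Definition 2.1.** Fix $P\in B$. A map of *type* $(e;m_1,\dots,m_k)$ is a map $f:\mathbb P^1\to Y$, with distinct marked points $p,s_1,\dots,s_k$, such that
$$f^*B=e\,p+\sum m_is_i,\qquad f(p)=P.$$
Put $Q_i=f(s_i)$. Let $V(e;m_1,\dots,m_k)$ be the moduli space of such maps that are birational onto their images. A *critical point* of $f$ is an unmarked point at which $df=0$.

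**Lemma 2.2.**

(1) *In a family with parameter $t$, the 1-form $h=\Omega(\partial_tf,df)$ is regular except for simple poles at the $s_i$, with residues $m_i\,dQ_i/dt$. It vanishes at the critical points.*

(2) *Only finitely many rational curves on $Y$ cut out a given divisor on $B$.*

(3) *For $k\ge2$, the space $V(e;m_1,\dots,m_k)$ is a reduced local complete intersection of dimension $k-1$, and it varies flatly with $P$. The map $(Q_1,\dots,Q_{k-1})$ is flat and quasi-finite. A general member has no critical point.*

*Proof.* Part (1) is immediate in coordinates with $\Omega=d\xi\wedge dw/w$. In particular $\sum m_i\,dQ_i=0$. If the points on $B$ do not move, then $h$ is regular, hence zero, so the image does not move. This proves (2).

We have $\chi(f^*\mathcal T)=2$. By [T, Proposition 3.5], the space with $P$ free is therefore locally defined in a smooth space by equations with expected dimension $k$. By (2), the map $(P,Q_1,\dots,Q_{k-1})$ is quasi-finite. This gives the dimension, the complete intersection property and flatness.

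At a general point of a component, generic smoothness lets us move $Q_1,Q_2$ alone. The resulting $h$ has two simple poles and no zero, so there is no critical point. At such a point, a first order deformation with all $dQ_i=0$ has $h=0$, so it is a reparametrization. Thus the space is generically smooth, hence reduced. ∎

To take limits, we replace each component of a parameter space by a smooth projective variety, generically finite over it, which carries a family of stable maps $f:\mathcal C\to Y$. Intersection numbers are divided by the degree of this cover. We denote the cotangent classes at the marked points by $\psi_p,\psi_i$.

For a one-parameter family, the vertical components of $f^*B$ are contracted, because $B$ is not rational. Computing $(f^*B)^2$ gives
$$\deg(f:\mathcal C\to Y)=\sum m_i\deg Q_i.\tag{2.2}$$

**Lemma 2.3.** *Let $P$ have infinite order, and let $f:\Gamma\to Y$ be a limit of maps of type $(e;m_1,\dots,m_k)$.*

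(1) *Each connected component of $f^{-1}(B)$ is mapped to a point. The weights of its marked points add up to the intersection number with $B$ of the noncontracted branches meeting it.*

(2) *If $f^{-1}(B)$ has at most two connected components, then $\Gamma$ has just one noncontracted component.*

(3) *Suppose all $m_i=1$. Write $f_*\Gamma=\sum C_j$ with the $C_j$ irreducible, not necessarily distinct. Then $C_j|_B=e_jP+\sum_{i\in I_j}Q_i$ for a partition of $\{1,\dots,k\}$ into nonempty sets $I_j$. If $I_j=\{i\}$, then $Q_i$ and $C_j$ lie in finite sets depending only on $e$ and $P$.*

*Proof.* Part (1) is conservation of intersection numbers.

In (2), by (2.1) there are exactly two connected components, and both lie over points of infinite order. Again by (2.1), every noncontracted component meets both of them. Two such components would form a loop.

Part (3) follows from (1), (2.1) and Lemma 2.2(2). ∎

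A limit with one noncontracted component is given by a map from $\mathbb P^1$ on which some marked points may have collided, their weights being added.

The proof of (2) applies equally to the relative stable maps counted by $N_{3e,3a}$. Thus, for $P$ of infinite order, the maps to $Y$ of type $(e;a)$, birational or not, form a finite stack of degree $r(e,a)$.

Let $b_a(e)$ be the degree of $Q_1$ on $V(e;1,a)$, for very general $P$. Then $Q_2$ has degree $b_a(e)/a^2$. On the surface $V=V(d;1,1,1)$ we normalize $(s_1,s_2,s_3)=(0,1,\infty)$, so that $p$ is a function.

**Lemma 2.4.** *Let $P,q\in B$ be very general.*

(1) *We have $3b_a(e)\le(e+1)\,r(e+1,a)+(a+1)\,r(e,a+1)$.*

(2) *On the curve $\{Q_3=q\}\subset V$, we have $3\deg Q_1+\deg p\le(d+1)\,b_1(d+1)+\frac52b_2(d)$.*

(3) *On $V(d;1,1)$, we have $\deg\psi_p\le r(d,2)$.*

*Proof.* In (1) and (2), the derivative of $f$ at $s_1$ normal to $B$ is a section of a line bundle of degree $3\deg Q_1+\deg\psi_1$. Comparison with the stabilized domain gives $\deg\psi_1\ge0$ in (1), and $\deg\psi_1\ge\deg p$ in (2).

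The section vanishes only when $s_1$ lies on a contracted component. By stability and Lemma 2.3(1), the connected component of $f^{-1}(B)$ through $s_1$ then contains another marked point $s$, say of weight $m$.

Such a limit has only one noncontracted component. In (1) this is Lemma 2.3(2). In (2), each $Q_i$ is either $P$ or very general, so no $I_j$ is a singleton. In both cases (2.1) shows that only $s_1$ and $s$ collide.

Nearby, $f^*B$ has local equation $(u-s_1)(u-s)^m$, and the node is smoothed by $\epsilon=s_1-s$. In the coordinate $(u-s)/\epsilon$, our section is a unit times $\epsilon^{m+1}$. The locus $\epsilon=0$ is a closed substack of the stack of maps of the merged type. In (1), the two merged types have degrees $r(e+1,a)$ and $r(e,a+1)$. In (2), collisions with $p,s_2,s_3$ give degrees $b_1(d+1)$, $b_2(d)$ and $b_2(d)/4$. This proves both inequalities.

In (3), $\psi_p$ is represented by the nodes separating $p$ from $s_1,s_2$. Suppose that $f^{-1}(B)$ has three connected components. The side of such a node containing $p$ would have a noncontracted component meeting $B$ only at $P$, contrary to (2.1). Hence, by Lemma 2.3(2), only collisions of $s_1$ with $s_2$ contribute. ∎

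For any $P$, let $Z\subset V\times\mathbb P^1$ be the scheme of pairs $(f,c)$ with $c$ a critical point of $f$. By Lemma 2.2 it is a local complete intersection of dimension one. On each of its reduced components, the equation $h(c)=0$ reads
$$dQ_1:dQ_2:dQ_3=c:(1-c):-1.\tag{2.3}$$
Thus *$c$ is the Gauss map of $(Q_1,Q_2):Z\to B\times B$.* Degrees on $Z$ are counted with the multiplicities of its components.

**Proposition 2.5.** *For every $B$ and $P$,*
$$\deg(Q_i|_Z)\ll d^3n_d,\qquad\deg(c|_Z)\ll d^2n_d,$$
*with absolute constants.*

*Proof.* Each degree counts isolated complete intersection points, and these persist with multiplicity when $P$ varies. So we may take $P$ very general.

On a family $\mathcal C$ of stable maps, $df$ is a section of $f^*\mathcal T\otimes\omega^{\log}$, where $\omega^{\log}$ is the relative dualizing sheaf twisted by the marked points. Indeed, it is regular in codimension one, and $\mathcal C$ is normal. It does not vanish at a marked point, where $f^*(dw/w)$ has nonzero residue.

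Stabilization gives a map $\mathcal C\to\overline M_{0,5}$, and $\omega^{\log}=\psi+D_1$. Here $\psi$ is the pullback of the cotangent class at the fifth point, and $D_1$ is supported on the fiber components contracted by stabilization.

Let $S\to\mathcal C$ be a smooth projective surface on which $df\not\equiv0$, and let $D_0$ be the divisorial part of the zero scheme of $df$ on $S$. The number of isolated zeros is at most
$$c_2\bigl(f^*\mathcal T\otimes\omega^{\log}(-D_0)\bigr)=9\deg(S\to Y)+(\psi+D_1-D_0)^2.\tag{2.4}$$

(a) *The degree of $Q_3$.* Let $S$ be the resolved universal curve over $\{Q_3=q\}$. The divisors $D_0,D_1$ are vertical, $\psi$ is nef, and $\psi D_1=0$. So the last term of (2.4) is at most $\psi^2=\deg p$. By (2.2), (2.4) is at most $18\deg Q_1+\deg p$. Lemma 2.4 and Proposition 1.2 bound this by $O(d^3n_d)$. The same holds for $Q_1,Q_2$ by symmetry.

(b) *The degree of $c$.* Let $\mathcal C\to\overline V$ be the family over a completed component of $V$. Let $S$ resolve the closure of the section $c=\lambda$, with $\lambda$ general. The points to be counted avoid the finitely many points of $V$ over which $\overline V\to V$ is not finite. Thus they give isolated zeros on $S$.

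We claim that every component of $D_0$ or $D_1$ is exceptional over $\overline V$ or lies over $p\in\{0,1,\infty\}$. Only finitely many divisors of $\overline V$, independent of $\lambda$, need checking: those along which the map leaves $V$ or acquires a critical point. Take one on which $p$ is not identically $0,1$ or $\infty$.

Its general curve has a central component from which the four marked points lie in four different directions. This component survives stabilization, and the section $c=\lambda$ meets it at a general point. If it is not contracted by $f$, then $df$ is not identically zero on it. Suppose it is contracted. By Lemma 2.3(3) there are at most three noncontracted components, so by stability one of the four marked points lies on the central component. Again $df$ is not identically zero on it. This proves the claim.

On $S$, the class $\psi$ is pulled back by $p$. If $p$ is nonconstant, $\psi+D_1-D_0$ is therefore vertical for $p$. If $p$ is constant, it is exceptional over $\overline V$. In either case its square is at most zero. Summing over components,
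$$\deg(c|_Z)\le9\deg(S\to Y).$$

Fix a very general $y\in Y$. Then $\deg(S\to Y)$ is the degree of $c$ on the curve $\{(f,c):f(c)=y\}$. We count its poles, that is, the limits in which $s_1,s_2$ are separated from $c,s_3$.

By Lemma 2.3(3), the component $C_j$ through $y$ has $|I_j|\ge2$. Suppose $|I_j|=2$. By Lemma 2.2(2), the two points $Q_i$ with $i\in I_j$ are very general. They differ from each other, from $P$, and from the third point. Their marked points and $c$ then lie on one component, and the third marked point is attached at yet another point of it. So the cross-ratio does not degenerate.

Hence the image is irreducible and reduced, and $s_1,s_2$ collide. A further collision would leave only finitely many images, none through $y$. So the limit has type $(d;2,1)$, and $1/c$ vanishes like $s_1-s_2$. By (2.2), there are $\frac32b_2(d)$ such maps through $y$. Therefore
$$\deg(c|_Z)\le\tfrac{27}2\,b_2(d)\ll d^2n_d.\qquad\blacksquare$$

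## §3 Multiplicities and the Gauss map

Let $A=\mathbb C^2/L$ be a complex torus. In this section, implied constants depend only on $L$. We normalize $dd^c\log|t|^2=\delta_0$.

Let $\phi:\Sigma\to A$ be a nonconstant map from a compact connected Riemann surface, with Gauss map $\chi:\Sigma\to\mathbb P^1$. Put
$$\omega=\phi^*dd^c|v|^2,\qquad D=\int_\Sigma\omega.$$
Let $\operatorname{mult}_0\phi$ be the sum of the vanishing orders of $\phi$ at the points of $\phi^{-1}(0)$.

For $R\ge2$, let $\mathcal X_R\subset\mathbb P^1$ be the set of directions $a$ of elliptic subgroups $E_a\subset A$ of area at most $R$. Each of them contains a lattice vector of length $O(\sqrt R)$, so $|\mathcal X_R|\ll R^2$.

**Theorem 3.1.** *There is a number $K(R)$, depending only on $L$ and $R$, such that*
$$\operatorname{mult}_0\phi\ll D/R+K(R)\deg\chi,$$
*unless $\chi$ is a constant belonging to $\mathcal X_R$. If $L=\mathbb Z[i]^2$, one can take $K(R)=R^8$.*

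*Proof.* We construct a function with logarithmic poles on $\phi^{-1}(0)$ whose Laplacian has small negative part.

Let $\sigma$ be the pullback of the Fubini–Study form, of mass $\deg\chi$. For $a\in\mathcal X_R$, let $\rho_a$ be the squared sine of the angle between $a$ and $\chi$. Then $dd^c\log\rho_a\ge-\sigma$. Put
$$u(q)=\log q+1-q\quad(q\le1),\qquad u(q)=0\quad(q\ge1).$$
This function is nonpositive, and $u(1)=u'(1)=0$.

(a) *A long thin tube.* Choose $\eta>0$, at most a small constant times $R^{-2}$, with the following property: lattice vectors of length at most $2R$ lying within $2\eta$ of a common complex line are proportional over $\mathbb C$. For $L=\mathbb Z[i]^2$, the determinant of two such vectors is a Gaussian integer of modulus at most $8R\eta$. So in that case $\eta$ can be a constant times $R^{-2}$.

For a lift $v\in\mathbb C^2$ of $\phi$, put
$$q=\frac{|v|^2}{R^2}+\frac{\operatorname{dist}(v,\chi)^2}{\eta^2}.$$
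Let $U_0=\sum_vu(q)$, summed over all lifts. Let $n$ be the number of lifts with $q\le1$. Their differences are lattice vectors on one complex line. Counting lattice points in a disc gives
$$n\ll R^2,\quad\text{and}\quad n\ll R\ \text{ unless }\rho_a\le R^{-4}\text{ for some }a\in\mathcal X_R.\tag{3.1}$$

Let $e$ be a local holomorphic generator of the line $\chi$, and put $g=\det(v,e)$. Then $\operatorname{dist}(v,\chi)^2=|g|^2/|e|^2$. The function $q|e|^2$ is a sum of squared moduli of holomorphic functions, so $dd^c\log q\ge-\sigma$.

Since $v'$ is proportional to $e$, we have $g'=\det(v,e')$. At a given point we may arrange that $|e|=1$ and $e'\perp e$. This shows that $dd^c(|g|^2/|e|^2)\le|v|^2\sigma$. Hence
$$dd^cU_0\ge-n\,(R^{-2}\omega+2R^2\eta^{-2}\sigma).\tag{3.2}$$

(b) *Correction near the exceptional directions.* Let $y_a$ be a linear form of norm one vanishing on $a$. The lattice $y_a(L)$ has bounded generators and covolume $\gg1/R$. So $y_a$ is a coordinate on a disc of radius $\delta\le1$ in $A/E_a$, where $\delta$ is a constant times $1/R$.

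Put $G_a=u(|y_a|^2/\delta^2)$, extended by zero and pulled back to $\Sigma$. Then
$$dd^c|y_a|^2=\rho_a\omega,\qquad dd^cG_a\ge-\delta^{-2}\rho_a\omega.\tag{3.3}$$

Every term of $U_0$, except possibly that of a shortest lift, is at least $-O(\log R)$. That remaining term is at least $G_a-O(\log R)$. So there is $K_0\ll R^3$ with $U_0\ge G_a-K_0$ for all $a$. Put $M=8+4K_0$ and
$$U_a=G_a-K_0-M\log(R^3\rho_a).$$
Then
$$U_a\ge U_0\ \Longrightarrow\ \rho_a\le R^{-3}.\tag{3.4}$$

Let $\Sigma_a$ be the set where $U_0\ge U_a$ and $\rho_a\le R^{-4}$. On this set,
$$G_a\le K_0+\tfrac M4\log\rho_a\le2\log\rho_a,$$
so $|y_a|\le\rho_a\le R^{-4}$. The map $\Sigma\to A/E_a$ has degree $O(RD)$. By (3.3),
$$\sum_a\int_{\Sigma_a}\omega\ \ll\ R^2\cdot RD\int_{|y|\le R^{-4}}\frac{dd^c|y|^2}{|y|}\ \ll\ D/R.\tag{3.5}$$

(c) *Integration.* Put
$$U=\max\bigl(U_0,\max_aU_a\bigr)+M\sum_a\log\rho_a.$$
After distributing the last term, $U$ is a maximum of quasi-subharmonic functions. At each point of $\phi^{-1}(0)$, all of them have Lelong number at least the vanishing order of $\phi$. So $dd^cU$ has atoms of total mass at least $\operatorname{mult}_0\phi$. Since its total mass is zero, it remains to bound its negative part.

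By Kato's inequality, this negative part is bounded pointwise by that of a function attaining the maximum. The terms in $\sigma$ contribute
$$O\bigl(R^4\eta^{-2}+M|\mathcal X_R|\bigr)\deg\chi=O(R^4\eta^{-2})\deg\chi.$$
Where some $U_a$ attains the maximum, the term in $\omega$ is $O(1/R)\,\omega$, by (3.3) and (3.4). Where $U_0$ attains it, the same holds outside the sets $\Sigma_a$, by (3.1) and (3.2). On these sets the term is $O(\omega)$, and (3.5) applies.

This proves the theorem with $K(R)$ a constant times $R^4\eta^{-2}$. ∎

## §4 Application of Theorem 3.1

Let $d\ge2$, and let $P$ be any point with $3dP=0$. Let $f:\mathbb P^1\to Y$ be a lift of an affine line of degree $d$ through $P$, of multiplicity $\mu$.

**Lemma 4.1.** *There is a line $E\subset Y$ which $f$ meets transversally in at least $d/15$ points other than $p$.*

*Proof.* The 27 conic classes add up to $18B$. So some conic bundle restricts to a map $\mathbb P^1\to\mathbb P^1$ of degree $k\ge2d/3$. By the Riemann–Hurwitz formula, there are at least $5k-2(2k-2)=k+4$ unramified points over its five singular fibers. Each is a transversal intersection with one of the ten lines in these fibers. ∎

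Fix such a line $E$, and let $Q_0=E\cap B$. Let $Y\to Y'$ contract $E$; the form $\Omega$ descends to $Y'$. Choose distinct points $s_1,\dots,s_k$ as in the lemma, where $k=2$ or $3$.

Regard $f$ as a map to $Y'$ near the $s_i$, and as a map to $Y$ elsewhere. The pullback of $B$ is now $d\cdot p+\sum s_i$. Let $W(s_1,\dots,s_k)$ be the germ of deformations of this map which preserve these contact orders and the point $P$. The pulled back logarithmic tangent bundles glue to a bundle with trivial determinant, so Lemma 2.2 and its proof apply to $W$.

Where $Q_i\ne Q_0$, the map lifts to $Y$ near $s_i$ and meets $B$ there. Thus the locus where all $Q_i\ne Q_0$ is open in $V(d;1,\dots,1)$. The central point corresponds to the stable map obtained by attaching a copy of $E$ to $f$ at each $s_i$.

The equation $Q_i=Q_0$ says, scheme-theoretically, that the map lifts to $Y\setminus B$ near $s_i$, with $s_i$ its transversal intersection with $E$. This has two consequences:

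(i) The subscheme $\{Q_3=Q_0\}$ of $W(s_1,s_2,s_3)$ is $W(s_1,s_2)$.

(ii) On the reduced curve $W(s_1,s_2)$, the function $Q_1-Q_0=Q_0-Q_2$ has a zero of length $\mu$.

For a critical point $c$ of $f$, let $\ell_c(s_1,s_2)$ be the length at $(f,c)$ of the critical scheme in $W(s_1,s_2)\times\mathbb P^1$.

**Lemma 4.2.** *If $f$ has a critical point, then $\sum_c\ell_c(s_1,s_2)\ge\mu/2$.*

*Proof.* Both sides are sums over the normalized branches of $W(s_1,s_2)$. Take a branch with $Q_1-Q_0=t^e$, and keep $p,s_1,s_2$ fixed on $\mathbb P^1$. Let $\ell$ be the total length of its critical scheme. We show that $\ell\ge e/2$.

Write $\partial_tf_t=t^{i-1}\nu$, where $\nu$ is a logarithmic vector field along $f_t$ which is not identically zero at $t=0$. Near a critical point, $f_t\equiv f\bmod t^i$. So the critical ideal is contained in $(t^i,u-c)$, where $u$ is the coordinate of $\mathbb P^1$. Hence $\ell\ge i$.

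By Lemma 2.2(1), $\Omega(\nu,df_t)$ is divisible by $t^{e-i}$. Suppose that $e-i>\ell$. The ideal generated by the two components of $df_t$ contains $t^\ell$. So locally on $\mathbb P^1$ there is $\nu'$ with $\Omega(\nu-t\nu',df_t)=0$. These two components have no common factor, so $\nu-t\nu'$ is the image of a regular logarithmic vector field on $\mathbb P^1$.

At $t=0$ these local fields glue to a vector field on $\mathbb P^1$ vanishing at $p,s_1,s_2$. It must be zero, contrary to the choice of $\nu$. Thus $\ell\ge\max(i,e-i)\ge e/2$. ∎

**Lemma 4.3.** *The section $df(p)$ of $\psi_p\otimes T_PB$ does not vanish identically on any component of $V(d;1,1)$. If it vanishes for our $f$, then its zero on $W(s_1,s_2)$ has length $\mu$.*

*Proof.* Choose coordinates at $P$ with $\Omega=d\xi\wedge dw/w$. Along a branch, choose a parameter $v$ at $p$ such that $w=v^d$ and $\xi=b(t)v+\cdots$. The value of $h$ at $p$ is a nonzero constant times $b'(t)\,dv$.

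On the other hand, $h$ is $dQ_1/dt$ times a form without zeros. So $b'(t)$ is a unit times $dQ_1/dt$. Both assertions follow, the second by (ii). ∎

Let $n_d'(P)$ be the sum of the multiplicities of the affine lines of degree $d$ which are singular at $P$. Let $n_d''(P)$ be the corresponding sum for those through $P$ having a critical point.

**Theorem 4.4.** *Let $B$ be any smooth cubic. Uniformly in the points $P$ with $3dP=0$,*
$$n_d'(P)\ll n_d/d,\qquad n_d''(P)=o(n_d).$$
*If $B\cong\mathbb C/\mathbb Z[i]$, then $n_d''(P)\ll d^{-1/9}n_d$.*

*Proof.* We may assume that $d$ is large. For each affine line, choose a lift $f$ and a line $E$ as in Lemma 4.1.

Suppose first that $df(p)=0$. Each of the $\gg d^2$ pairs $(s_1,s_2)$ gives a zero of length $\mu$, by Lemma 4.3. Different choices of $(f,s_1,s_2)$ give different stable maps. By flatness, these zeros persist when $P$ moves to a very general point. Hence, by Lemma 2.4(3) and Proposition 1.2,
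$$d^2n_d'(P)\ll r(d,2)\ll d\,n_d.$$

Now let $c$ be a critical point of $f$, and consider the critical curve in $W(s_1,s_2,s_3)\times\mathbb P^1$ at $(f,c)$. By transversality, $c$ differs from the $s_i$. So (2.3) shows that the three functions $Q_i-Q_0$ have the same order on each branch. This order is finite, since $(Q_1,Q_2)$ is quasi-finite.

These branches are therefore places of the completion of $Z$, lying over $(Q_0,Q_0)\in B\times B$. Their contribution to the multiplicity at that point equals their intersection number with $\{Q_3=Q_0\}$. By (i), this number is $\ell_c(s_1,s_2)$, which does not depend on $s_3$. Different choices of $(f,s_1,s_2,s_3,c)$ give different places.

Take $A=B\times B$ and $R\ge2$. Discard the components of $Z$ whose Gauss map is a constant in $\mathcal X_R$. At the places above, the Gauss map is the cross-ratio of $c,s_1,s_2,s_3$. So for fixed $f,c,s_1,s_2$, at most $|\mathcal X_R|$ choices of $s_3$ are affected.

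Suppose that $|\mathcal X_R|\le d/30$. By Lemma 4.2, the remaining components have total multiplicity $\gg d^3n_d''(P)$ at the nine points $(Q_0,Q_0)$ with $Q_0$ a flex. We apply Theorem 3.1 to each component at each of these points, and then Proposition 2.5:
$$d^3n_d''(P)\ll\frac{d^3n_d}R+K(R)\,d^2n_d.$$
Letting first $d$ and then $R$ tend to infinity gives $n_d''(P)=o(n_d)$. For $B\cong\mathbb C/\mathbb Z[i]$, take $R=d^{1/9}$. ∎

**Corollary 4.5.** *Let $P$ have order $3d$. Let $m_d(P)$ be the number of distinct affine lines of degree $d$ through $P$, and $m_d^{\rm imm}(P)$ the number of immersed ones.*

(1) *For every smooth cubic, uniformly in $P$,*
$$m_d^{\rm imm}(P)\sim m_d(P)\sim n_d\sim\frac{4\pi^2}{27}\frac{\alpha^d}{d^4(\log d)^2}.$$

(2) *For a general cubic, $n_d(1-O(d^{-1/9}))\le m_d^{\rm imm}(P)\le m_d(P)\le n_d$, with an absolute constant.*

*Proof.* Immersed curves have multiplicity one, so
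$$n_d-n_d'(P)-n_d''(P)\le m_d^{\rm imm}(P)\le m_d(P)\le n_d.$$
Thus (1) follows from Theorem 4.4 and Proposition 1.2, and the bound in (2) holds for $B\cong\mathbb C/\mathbb Z[i]$.

An immersed affine line has logarithmic normal bundle $\mathcal O(-1)$. So it deforms uniquely with $(B,P)$ and remains immersed. For each $d$, the bound therefore holds for all nearby cubics. It is a constructible condition, so it holds on a nonempty Zariski open set. ∎

*Remark.* For a point of smaller order, Theorem 4.4 still bounds the non-immersed curves by $o(n_d)$. We have not determined the total number of affine lines through such a point, where reducible curves and multiple covers can also contribute to the Gromov–Witten invariant.
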